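\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Reentrance in Two-Dimensional XY-Models with Random Phase Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 2D Villain XY-model with gaussian random phase shifts
can be reentrant. We construct periodic planar lattices, with the same
spin-wave theory as the square lattice, on which the critical disorder
has a strict maximum at the Nishimori temperature. In an interval of
disorder strengths there is quasi-long-range order at $T=\sigma J$,
whereas at lower temperatures, including $T=0$, the spin correlation
decays faster than any power. Such lattices exist for arbitrarily weak
disorder. The proof uses neither a dipole approximation nor a
renormalization group. For the undecorated square lattice we derive an
exact identity, by which the renormalized disorder is smallest at the
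Nishimori temperature. Combined with the usual vortex unbinding
criterion and a dilute pair estimate, it gives reentrance there as well.
\end{abstract}
\maketitle

The subject of this paper is the XY-model with random phase shifts in
Villain form,
\begin{align}
Z&=\int\prod_i d\phi_i\prod_{\langle i,j\rangle}
p_{T\ell_{ij}/J}(\phi_i-\phi_j-A_{ij}),\label{model}\\
p_v(x)&=(2\pi v)^{-1/2}\sum_{n\in\mathbb Z}e^{-(x+2\pi n)^2/2v},
\nonumber
\end{align}
on a periodic planar lattice. A link of length $\ell_{ij}$ has the
coupling $J/\ell_{ij}$. The quenched shifts $A_{ij}$ are independent
gaussian variables with mean zero and variance $\sigma\ell_{ij}$. The
standard case is the square lattice with $\ell_{ij}=1$. From now on $J=1$.

Model (\ref{model}) describes superconducting networks with random flux.
Its vortices form a Coulomb gas in a random potential. The
renormalization group (RG) treatments of the cosine model are based on
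this gas.

Rubinstein, Shraiman and Nelson \cite{RSN} predicted that for any
$\sigma>0$ the Kosterlitz-Thouless (KT) phase disappears again on
cooling. Nattermann, Scheidl, Korshunov and Li \cite{NSKL} traced this
prediction to the use of Boltzmann statistics for vortex pairs below
$T^*=2\sigma$ (see also \cite{CF}). They concluded that there is no
reentrance. For infinite core energy their critical disorder is
$\sigma_c=\pi/8$ at all low temperatures, and for finite core energy they
expected a monotonic phase boundary. Later RG studies
\cite{Tang,Scheidl,CLD} confirmed the stability of the KT phase at low
$T$ and found that $\sigma$ is renormalized upwards. Ozeki and Nishimori
\cite{ON} had argued from gauge symmetry that the low temperature
boundary is exactly parallel to the $T$ axis.

What gauge symmetry proves is weaker. If $\sigma_N$ is the critical
disorder on the Nishimori line $T=\sigma$, then $\sigma_c(T)\le\sigma_N$
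\cite{Nish,ON}. Whether equality holds below the Nishimori point has
remained open. Tang \cite{Tang} identified two competing effects on the
boundary and could not decide between them. Alba, Pelissetto and Vicari
\cite{APV} expected a small gap, by analogy with numerical results for
the $\pm J$ model. For Ising spins, reentrance has recently been derived
in mean-field theory \cite{Nish26} and proved in examples, one of them on
a lattice \cite{Pei}. We know of no such proof for a KT phase.

We will give one for the following lattices $L(M,s)$, where $M$ is a
positive integer and $0<s<1$. Replace every bond of the square lattice by
$M$ parallel {\it strands}. Each strand is a series of three elements: a
link of length $t_0$, a {\it ring} of two parallel links of length
$2t_1$, and a ring of two parallel links of length $2t_2$, with
\begin{equation}
t_0=M(1-s),\quad t_1=Ms^2,\quad t_2=Ms(1-s).
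\end{equation}
Since $t_0+t_1+t_2=M$, every bond has coupling $1$ and disorder variance
$\sigma$ in the spin-wave approximation. Thus $M$ and $s$ leave the bare
parameters of the Coulomb gas at large distances unchanged. They only
provide small loops in which vortices can sit.

For sites ${\bf 0},{\bf r}$ of the square lattice, and a box $\Lambda$
with free boundaries which contains them, let
\begin{equation}
\Gamma_\Lambda=[\langle\cos(\phi_{\bf 0}-\phi_{\bf r})\rangle]_d,
\qquad \Gamma({\bf r})=\sup_\Lambda|\Gamma_\Lambda| .
\end{equation}
Here $[\dots]_d$ is the disorder average. At $T=0$ we use the ground
state. It is almost surely unique up to a global rotation, because the
energies of two vortex configurations differ by a non-constant linear
function of $A$.

We call $(T,\sigma)$ {\it disordered} if $\Gamma$ decays faster than
every power of $|{\bf r}|$. Otherwise we call it {\it ordered}; then
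$\Gamma\ge|{\bf r}|^{-\eta}$ for some $\eta$ and arbitrarily large
${\bf r}$. We write $\Gamma_N$ for $\Gamma$ at $T=\sigma$. As recalled
below, the Nishimori line is ordered below a threshold $\sigma_N(M,s)$
and disordered above it. We denote by $\sigma^{(M)}$ the corresponding
threshold when each bond consists of $M$ parallel links of length $M$,
without rings. In particular $\sigma^{(1)}$ belongs to the square lattice.

\medskip
{\bf Theorem.} {\it (a) Suppose that $s_0$ is not a local minimum of
$s\mapsto\sigma_N(M,s)$, and put $\sigma_*=\sigma_N(M,s_0)$. For every
compact set $K\subset[0,\infty)$ with $\sigma_*\notin K$ there is a
$\sigma_1<\sigma_*$ such that $L(M,s_0)$ is disordered for all $T\in K$
and all $\sigma>\sigma_1$. The same holds for $L(M,s)$ with $s$
sufficiently close to $s_0$.}

{\it (b) The function $\sigma_N(M,\cdot)$ is continuous, and
$\sigma^{(1)}>0$. Every $\sigma_*\in(0,\sigma^{(1)})$, apart from a
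sequence tending to zero, arises as in (a) for some $M$ and $s_0$.}
\medskip

On these lattices $\sigma_c(T)<\sigma_N$ for every $T\ne\sigma_N$. Take
$K=[0,T_1]$ with any $T_1<\sigma_*$. For each $\sigma$ slightly below
$\sigma_*$ the system is then ordered at $T=\sigma$ and disordered in the
whole range $0\le T\le T_1$.

The proof rests on one observation. Away from the Nishimori line the
spins respond to only a part of the information contained in the phase
shifts. The part which is lost outweighs a small change of $s$.

To make this precise we use the known relation between gauge symmetry and
statistical inference \cite{Iba,GS}. Attach to all sites independent
uniform angles $\theta_i$, and put $A'_{ij}=A_{ij}+\theta_i-\theta_j$ mod
$2\pi$. Let $\E$ be the average over $A$ and $\theta$. Let
$f=e^{i(\theta_{\bf 0}-\theta_{\bf r})}$, and let $u_T$ be the thermal
average of $e^{i(\phi_{\bf 0}-\phi_{\bf r})}$ with the shifts $A'$. The
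substitution $\phi\to\phi+\theta$ gives $\Gamma_\Lambda=\E(u_Tf^*)$. For
any collection $D$ of data define
\begin{equation}
Q(D)=\E\,|\E(f|D)|^2 .
\end{equation}
Since $|u_T|\le1$, the Schwarz inequality yields
\begin{equation}
\Gamma_\Lambda^2\le Q(D)\quad\text{if $u_T$ is a function of $D$.}
\label{schwarz}
\end{equation}
At $T=\sigma$ the Gibbs distribution is the conditional distribution of
$\theta$ given $A'$. In this case $u_\sigma=\E(f|A')$ and
$\Gamma_\Lambda=Q(A')$.

The quantity $Q$ cannot increase when data are discarded or when
independent noise is added to them. Hence on the Nishimori line
$\Gamma_\Lambda$ increases with $\Lambda$ and decreases with the variance
of any shift. This establishes the threshold $\sigma_N$. Choosing $D=A'$
in (\ref{schwarz}) we recover Nishimori's bound
\begin{equation}
\Gamma({\bf r};T,\sigma)^2\le\Gamma_N({\bf r};\sigma).\label{nish}
\end{equation}
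Our aim is a strict improvement of (\ref{nish}).

We first determine on which data $u_T$ depends. Consider a ring with
links of length $2t$ and shifts $A'_1,A'_2$. Choose real representatives
with $\delta=A_1'-A_2'\in[-\pi,\pi)$, and let $a=(A_1'+A_2')/2$ mod
$2\pi$. Let $x$ be the difference of the spin angles across the ring.
Passing to the sum and the difference of the two integers in
(\ref{model}), we find that the weight of the ring is proportional to
\begin{gather}
w_0\,p_{Tt}(x-a)+w_1\,p_{Tt}(x-a-\pi),\nonumber\\
w_b=\sum_{k\equiv b\ {\rm mod}\ 2}e^{-(\delta-2\pi k)^2/8Tt}.
\label{ring}
\end{gather}
The two terms correspond to even and odd vorticity in the ring.
Integration over the inner spins of a strand convolves the weights of its
three elements. The strand therefore has the weight
\begin{equation}
p_{TM}(x-\psi)+e^{-U_T/T}\,p_{TM}(x-\psi-\pi),\label{strand}
\end{equation}
up to a factor independent of $x$. Here $\psi=A_0'+a_1+a_2$ is the sum of
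the shifts of the three elements. The free energy $U_T(\delta_1,\delta_2)$
is the cost of odd total vorticity in the two rings.

At $T=0$ only the cheaper of the two rings matters,
\begin{equation}
U_0=\min_{i=1,2}\frac{\pi(\pi-|\delta_i|)}{2t_i}.\label{U0}
\end{equation}
The strand energy is the minimum of the two parabolic branches in
(\ref{strand}), and it does not depend on the flux $\delta_i$ of the
other ring. At $T>0$ we have
\begin{equation}
\tanh\frac{U_T}{2T}=R_T\equiv\rho_{Tt_1}(\delta_1)\,\rho_{Tt_2}(\delta_2),
\label{UT}
\end{equation}
where $\rho_{Tt}=(w_0-w_1)/(w_0+w_1)$. By Poisson summation,
\begin{equation}
\rho_v(\delta)=\frac{\vartheta_2(\delta/2,e^{-2v})}
{\vartheta_3(\delta/2,e^{-2v})}
\end{equation}
is a ratio of Jacobi theta functions. It is meromorphic in $\delta$, lies
strictly between 0 and 1 on $(-\pi,\pi)$, and has a simple zero at $\pi$.
Its poles nearest to the real axis have imaginary part $\pm2v$. For every
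$T\ge0$ we conclude that $u_T$ depends on a strand only through the pair
$(\psi,U_T)$.

Next we need the distribution of these data. In ring $i$ the difference
of the two original shifts is gaussian with variance $4\sigma t_i$. Their
mean is independent of it and has variance $\sigma t_i$. Write the
difference as $\delta_i+2\pi k_i$ and put $B=k_1+k_2$ mod 2. For a strand
between the sites $m,n$ of the square lattice we obtain
\begin{equation}
\psi=\theta_m-\theta_n+\xi+\pi B\quad{\rm mod}\ 2\pi,\label{psi}
\end{equation}
where $\xi$ is gaussian with variance $\sigma M$. The triple
$(B,\delta_1,\delta_2)$ is independent of $\xi$, of $\theta$ and of all
other strands. Comparison with (\ref{ring}) shows that
\begin{equation}
\E\big((-1)^B\,|\,\delta_1,\delta_2\big)=R_\sigma .
\end{equation}
The distribution of $\xi$ does not involve $s$. This is the purpose of
the construction: a change of $s$ and the loss of information at
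$T\neq\sigma$ both act on the single bit $B$, so they can be compared.

For this comparison, suppose more generally that each strand supplies
$\psi$ as in (\ref{psi}), together with some side information $S$. The
pair $(B,S)$ is independent of all other variables. Put
$R=\E((-1)^B|S)$, assume $|R|<1$, and define
\begin{equation}
G(b)=\E\,\frac{R^2}{1-b^2R^2},\qquad 0\le b\le1 .\label{G}
\end{equation}
We claim that {\it $Q$ does not decrease if the distribution of $(B,S)$
is replaced by another one whose $G(b)$ is at least as large for all
$b$}. This is a form of the $\chi^2$ criterion for comparing noisy
channels \cite{MP}, applied link by link as in \cite{PW}. We include the
short proof.

It suffices to change one strand at a time. For this strand write
$\theta_m-\theta_n+\xi=\omega+\pi X$ mod $2\pi$, with $\omega\in[0,\pi)$
and $X\in\{0,1\}$. Let $O$ consist of $\omega$ and the data of all other
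strands. The remaining data are $S$ and the sign $\kappa=(-1)^{X+B}$.
Given $O$ and $X$, they are independent of $f$. Write
\begin{equation}
\E(f|O,X)=f_0+f_1(-1)^X,\qquad b=\E\big((-1)^X|O\big),
\end{equation}
where $f_0$, $f_1$ and $b$ are functions of $O$. Given $O$ and $S$, the
sign $\kappa=\pm1$ has probability $(1\pm bR)/2$. It changes the
conditional mean of $(-1)^X$ from $b$ to $(b\pm R)/(1\pm bR)$. This
change has mean zero and variance $(1-b^2)^2R^2/(1-b^2R^2)$. Consequently
\begin{equation}
Q=\E|f_0+f_1b|^2+\E\big(|f_1|^2(1-b^2)^2\,G(|b|)\big).
\end{equation}
Only $G$ depends on the distribution of $(B,S)$, which proves the claim.

We apply it to two kinds of side information. The choice
$S=(\delta_1,\delta_2)$ has $R=R_\sigma$, and its $Q$ is the correlation
on the Nishimori line. We call the corresponding function (\ref{G})
$G_N(b;\sigma,s)$. It is jointly continuous in its three arguments, since
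$R_\sigma$ is locally bounded away from 1. The choice $S=U_T$ has
$R=\E(R_\sigma|U_T)$, and by (\ref{schwarz}) its $Q$ bounds
$\Gamma_\Lambda^2$ at temperature $T$. We call its function
$G_T(b;\sigma,s)$.

Now $R^2/(1-b^2R^2)$ is the sum of $R^2$ and the convex function
$\sum_{k\ge1}b^{2k}R^{2k+2}$. Jensen's inequality gives, for all $b$,
\begin{gather}
G_T(b;\sigma,s)\le G_N(b;\sigma,s)-\Delta,\label{gap}\\
\Delta=\E\big(R_\sigma-\E(R_\sigma|U_T)\big)^2 .\nonumber
\end{gather}

We show that $\Delta$ has a positive lower bound in a neighborhood of any
point $(T,\sigma,s)$ with $T\ne\sigma$. The first step is to find a point
of $(0,\pi)^2$ at which the map
$(\delta_1,\delta_2)\mapsto(U_T,R_\sigma)$ has a non-zero Jacobian.

For $T=0$ consider the open set where the minimum in (\ref{U0}) is
attained only at $i=1$. There $\partial U_0/\partial\delta_1\neq0$ and
$\partial U_0/\partial\delta_2=0$. Since $\rho_{\sigma t_2}$ is analytic
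and not constant, $\partial R_\sigma/\partial\delta_2\ne0$ somewhere in
this set.

For $T>0$ suppose that the Jacobian vanishes identically. By (\ref{UT})
this means
\begin{equation}
(\ln\rho_{\sigma t_1})'\,(\ln\rho_{Tt_2})'
=(\ln\rho_{\sigma t_2})'\,(\ln\rho_{Tt_1})',
\end{equation}
where the functions with index $t_i$ have the argument $\delta_i$. Fixing
a $\delta_2$ with $\rho_{Tt_2}'\ne0$ we find
$\rho_{\sigma t_1}=C\rho_{Tt_1}^{\,\nu}$ with constants $C,\nu$. The
simple zeros at $\pi$ force $\nu=1$. The two functions then have the same
poles, which requires $T=\sigma$.

Near the point so found, the map and its first derivatives depend
continuously on $(T,\sigma,s)$. This includes the limit $T\to0$, because
the corrections to (\ref{U0}) and to its derivatives are exponentially
small in $1/T$ where the minimum is unique. The variables $\delta_i$ have
the positive densities $p_{4\sigma t_i}$. By the inverse function theorem
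there are a constant $c>0$ and a rectangle, with sides $\lambda_U$ and
$\lambda_R$, on which the distribution of $(U_T,R_\sigma)$ dominates $c$
times the area. Both can be chosen independently of the parameters in a
small neighborhood. No function of $U_T$ can then approximate $R_\sigma$
with a mean square error below $c\lambda_U\lambda_R^3/12$. This is the
desired bound.

We can now prove part (a). Cover $K$ by finitely many such neighborhoods.
We obtain open intervals $I\ni\sigma_*$ and $I'\ni s_0$ and a constant
$\Delta_0>0$ such that $\Delta\ge\Delta_0$ on $K\times I\times I'$. By
uniform continuity we may shrink the intervals until
$|G_N(b;\sigma,s)-G_N(b;\sigma,s')|\le\Delta_0$ for all $b$, all
$\sigma\in I$ and all $s,s'\in I'$. Then (\ref{gap}) gives
$G_T(b;\sigma,s)\le G_N(b;\sigma,s')$. The comparison of strands and
(\ref{schwarz}) lead to
\begin{equation}
\Gamma({\bf r};T,\sigma,s)^2\le\Gamma_N({\bf r};\sigma,s')
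\label{main}
\end{equation}
for all ${\bf r}$, $T\in K$, $\sigma\in I$ and $s,s'\in I'$.

Unlike (\ref{nish}), this inequality allows us to choose $s'\ne s$. Since
$s_0$ is not a local minimum, there is an $s'\in I'$ with
$\sigma_N(M,s')<\sigma_*$. Let $\sigma_1$ be the larger of
$\sigma_N(M,s')$ and the left end of $I$. For $\sigma\in I$ with
$\sigma>\sigma_1$, the right-hand side of (\ref{main}) decays faster than
every power. Larger $\sigma$ are covered by (\ref{nish}), provided
$\sigma_N(M,s)\in I$. This holds at $s=s_0$, and also nearby by the
continuity shown next. Part (a) is proved. The strategy of trading a
local loss against a small change of a parameter goes back to Aizenman
and Grimmett \cite{AG}.

We turn to part (b), which concerns only the Nishimori line and follows
from the monotonicity of $Q$. If no link of $L(M,s')$ is more than
$\lambda$ times as long as its counterpart in $L(M,s)$, then
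$\sigma_N(M,s')\ge\sigma_N(M,s)/\lambda$. We also have
\begin{equation}
\frac{\sigma^{(M)}}{1+s}\le\sigma_N(M,s)\le\frac{\sigma^{(2M)}}{s^2}.
\label{ends}
\end{equation}
For the lower bound discard one link of every ring, which leaves plain
strands of length $M(1+s)$. For the upper bound add to the data the
original shifts $A$ of all links outside the first rings. This determines
the differences of $\theta$ across those links, and leaves $2M$ parallel
links of length $2Ms^2$ per bond.

The thresholds $\sigma^{(M)}$ are finite and tend to zero. Indeed
$p_v(x)\ge(1-\epsilon_v)/2\pi$ with
$\epsilon_v=2\sum_{k\ge1}e^{-vk^2/2}$. If $\epsilon_{\sigma M}<1$, the
shift of a link of length $M$ can therefore be drawn from the uniform
distribution with probability $1-\epsilon_{\sigma M}$, and from another
distribution otherwise. Add the record of these choices to the data. A
bond contains a non-uniform link with probability at most
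$M\epsilon_{\sigma M}$. The conditional mean of $f$ vanishes unless such
bonds connect ${\bf 0}$ to ${\bf r}$. Counting self-avoiding paths we
find exponential decay of $\Gamma_N$ whenever $3M\epsilon_{\sigma M}<1$.
This holds for large $\sigma$ at fixed $M$, and for large $M$ at fixed
$\sigma$. In particular $\sigma_N(M,s)$ is finite, and the comparison of
link lengths shows that it is continuous in $s$.

We also need the auxiliary fact $\sigma^{(1)}>0$. On the square lattice
draw, independently of $\theta$ and $A$, a configuration
$(\chi_i,n_{ij})$ of the {\it pure} Villain model at temperature
$4\sigma$. Put $\gamma_{ij}=\chi_i-\chi_j+2\pi n_{ij}$, degrade the data
to $A''=A'+\gamma/2$ mod $2\pi$, and set $\theta'=\theta+\chi$. With
$z=A''_{ij}-\theta_i+\theta_j+2\pi k$, each link contributes to the joint
weight the factor
\begin{equation}
e^{-\gamma^2/8\sigma-(z-\gamma/2)^2/2\sigma}
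=e^{-z^2/4\sigma}\,e^{-(z-\gamma)^2/4\sigma}.
\end{equation}
After summation over $k$ and $n_{ij}$ this is proportional to
$p_{2\sigma}(A''_{ij}-\theta_i+\theta_j)\,
p_{2\sigma}(A''_{ij}-\theta'_i+\theta'_j)$. Given $A''$, the fields
$\theta$ and $\theta'$ are thus independent and equally distributed. Hence
\begin{align}
Q(A')\ge Q(A'')&=\E\big(f(\theta')f(\theta)^*\big)\nonumber\\
&=\langle\cos(\chi_{\bf 0}-\chi_{\bf r})\rangle_{4\sigma}.
\end{align}
At sufficiently low temperature, the infinite volume correlation of the
pure Villain model with free boundaries is bounded below by a power of
$|{\bf r}|$ \cite{FS,AHPS}. It follows that $\sigma^{(1)}>0$.

Finally let $\sigma_*\in(0,\sigma^{(1)})$ differ from all
$\sigma^{(2^n)}$. Let $M$ be the first of the numbers $1,2,4,\dots$ with
$\sigma^{(2M)}<\sigma_*$, so that $\sigma^{(M)}>\sigma_*$. By
(\ref{ends}), $\sigma_N(M,s)$ exceeds $\sigma_*$ near $s=0$ and lies
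below it near $s=1$. The largest $s_0$ with $\sigma_N(M,s_0)=\sigma_*$ is
not a local minimum. This completes the proof of the theorem.

Three remarks are in order. First, unequal couplings are not essential.
For given $K$ the theorem allows a rational $s$, and then all lengths are
multiples of a common unit. Villain links can be subdivided exactly. We
obtain a reentrant model on a periodic planar graph with {\it identical}
couplings and {\it identically distributed} gaussian shifts.

Second, (\ref{main}) does not depend on our definition of order. It
transfers any decay law, for instance an exponential one, from the
Nishimori line of one lattice to low temperatures of its neighbors.

Third, we expect $\sigma_N(1,s)$ to decrease strictly with $s$. Part (a)
would then apply to lattices arbitrarily close to the square lattice. We
have not proved this, and the $M$ and $s_0$ of part (b) are not explicit.

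In the last part of this paper we consider the undecorated square
lattice. It has no rings, and the theorem does not apply. The special
role of the Nishimori line is nevertheless visible in an exact identity.

Let $h$ be a transverse long wavelength mode with $\sum h_{ij}^2=1$, and
let $F_T(A)$ be the free energy of a finite sample. Define the current
and the renormalized parameters by
\begin{gather}
j_T=\partial_\epsilon F_T(A+\epsilon h),\qquad
J_R(T)=\partial_\epsilon^2[F_T(A+\epsilon h)]_d,\nonumber\\
\sigma_R(T)=[j_T^2]_d/J_R(T)^2,
\end{gather}
with derivatives at $\epsilon=0$. We assume $J_R\neq0$. In the spin-wave
approximation these definitions return $J$ and $\sigma$. In general they
give the screened stiffness and disorder used in \cite{Scheidl}.

The current $j_T$ is gauge invariant and periodic in each $A_{ij}$. For
such functions the disorder average can be taken with a weight
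proportional to the partition function at $T=\sigma$, that is to
$e^{-F_\sigma(A)/\sigma}$. An integration by parts gives
\begin{equation}
J_R(T)=[\,j_T\,j_\sigma\,]_d/\sigma .
\end{equation}
In particular $\sigma_R(\sigma)=\sigma/J_R(\sigma)$. Expanding the square
below, we arrive at
\begin{equation}
\sigma_R(T)=\sigma_R(\sigma)+
\left[\left(\frac{j_T}{J_R(T)}-\frac{j_\sigma}{J_R(\sigma)}\right)^2
\right]_d .\label{CR}
\end{equation}
This is the Cram\'er-Rao inequality with its remainder. It holds for
every sample size and every $T\ge0$, with all vortex interactions
included. The same derivation applies to the cosine model with shifts
distributed as $e^{\cos A/\sigma}$. Equation (\ref{CR}) fixes the sign
which the competition noted in \cite{Tang} leaves open: at given
$\sigma$, the renormalized disorder is smallest at $T=\sigma$.

The remainder can be evaluated for independent vortex pairs. A pair of
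size $e^l$ and energy $E$ has the Fermi occupation $n_T=1/(1+e^{E/T})$
\cite{NSKL}. For large $l$ the density of $E$ near zero is proportional
to $e^{E/2\sigma}$. Scheidl \cite{Scheidl} showed that the frozen dipole
moments increase the disorder at the rate
\begin{gather}
\frac{d\sigma}{dl}=4\pi^3e^{4l}[n_T^2]_d=4\pi^3y_0^2\,g(\tau),\nonumber\\
g(\tau)=\frac{\pi\tau(1-\tau)}{\sin\pi\tau},
\end{gather}
where $\tau=T/T^*<1$ and $y_0^2=e^{4l}[n_0]_d$. The product
$e^{E/2\sigma}n_\sigma$ is even in $E$, whereas $n_T-n_\sigma$ is odd.
Hence $[n_T^2]_d-[n_\sigma^2]_d=[(n_T-n_\sigma)^2]_d$, in agreement with
(\ref{CR}). The contribution of scale $l$ to the remainder is
$4\pi^3y_0^2\,(g(\tau)-\pi/4)\,dl$. Euler's product for the sine gives
\begin{equation}
\frac1{g(\tau)}=\prod_{k\ge1}\left(1+\frac{\tau(1-\tau)}{k(k+1)}\right).
\end{equation}
Thus $g$ falls strictly from $1$ at $T=0$ to $\pi/4$ at $T=\sigma$, and
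rises again up to $T^*$. Every such scale contributes a positive amount
for $T\neq\sigma$, so the remainder stays positive in a large system.

In the RG theory \cite{NSKL,Tang,Scheidl,CLD}, order requires
$\sigma_R\le\pi/8$. For $T<T^*$, and hence on the Nishimori line, the
transition occurs when this value is reached. Therefore
$\sigma_R(\sigma)\to\pi/8$ as $\sigma\to\sigma_N$. At any fixed
$T<\sigma_N$, (\ref{CR}) then violates the condition for order already at
some $\sigma<\sigma_N$. The criterion from which the absence of
reentrance was inferred thus leads to a reentrant boundary when the core
energy has its finite lattice value. The effect is of the order of the
pair density and should be small. It does not restore the instability of
\cite{RSN}. This last argument relies on the RG criterion and on the
dilute pair estimate, and is not a rigorous proof.

In summary, the absence of reentrance is not a general property of the
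two-dimensional XY-model with gaussian phase shifts. We have proved that
on suitable periodic lattices, at arbitrarily weak disorder, cooling
destroys the quasi-long-range order which is present at the Nishimori
temperature. For the square lattice we reach the same conclusion within
the RG theory, and a rigorous proof remains open.

\end{document}
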